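\documentclass[12pt]{amsart}

\title[Definable linear order without the Leibniz--Mycielski axiom]{A definable linear order of the universe does not imply the Leibniz--Mycielski axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\LM}{\mathrm{LM}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AD}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\of}{\subseteq}
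\newcommand{\cat}{{}^\frown}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\set}[1]{\{\,#1\,\}}

\begin{document}

\begin{abstract}
We prove that $\ZFC$, if consistent, remains so when we add that the universe has a parameter-free definable linear order and that the Leibniz--Mycielski axiom fails. This confirms a conjecture of Enayat. In our model one can even definably select a prime ideal in every Boolean algebra, and yet there is an ordinal definable copy of the rational order whose increasing tuples cannot be told apart by formulas with ordinal parameters. A countable homogeneous structure in a finite relational language can take the place of the rationals exactly when it has the Ramsey property. We also deduce that Ehrenfeucht's lemma does not imply $V=\HOD$ for models of $\ZFC$, answering a question of Fuchs, Gitman and Hamkins.
\end{abstract}

\maketitle

\noindent
Our purpose is to separate two senses in which the universe of sets might be free of symmetry. One is that a single formula linearly orders all sets. The other is the Leibniz--Mycielski axiom $\LM$, a form of the identity of indiscernibles, according to which any two sets differ in some property expressible with ordinal parameters. The second implies the first, and Enayat conjectured in 2004 that the converse fails. We shall prove that it fails even in the presence of the axiom of choice, and even if the linear order is strengthened to a definable form of the prime ideal theorem. No large cardinals are needed. The proof, which turns on a countable ordinal definable set, may be compared with Hamkins and Leahy's analysis of the finite ones \cite{HL16}.

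We first fix the terminology. \emph{Definable} means definable without parameters, unless others are mentioned. We write $\OD_a$ for the class of sets definable from $a$ and ordinals, and $<_a$ for its canonical well-order, which is definable uniformly from $a$. Two sets are \emph{indiscernible} if they belong to the same ordinal definable sets, or equivalently, if they satisfy the same formulas with ordinal parameters. The axiom $\LM$, introduced by Mycielski \cite{Myc95}, says that whenever $x\neq y$ there are an ordinal $\theta$ and a formula $\varphi$ with $x,y\in V_\theta$ and $V_\theta\vDash\varphi(x)\wedge\neg\varphi(y)$. It holds just in case no two distinct sets are indiscernible \cite[\S3]{FGH18}. Enayat \cite[theorem 2.1]{Ena04} showed that it is also equivalent to the existence of a definable injection of the universe into the class of sets of ordinals, and to a global form of the Kinna--Wagner selection principle. Since sets of ordinals can be compared lexicographically, we have
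$$V=\HOD\quad\Longrightarrow\quad\LM\quad\Longrightarrow\quad V\text{ has a definable linear order.}$$

Enayat conjectured that neither implication reverses \cite[conjecture 4.3.2]{Ena04}, and the problem was posed again by Fuchs, Gitman and Hamkins \cite[\S3]{FGH18}. Our subject is the second implication. The closest results known to us concern the gap between these principles and well-orderability. Solovay proved that $\ZF+\LM$ does not imply the axiom of choice (see \cite{Ena04}), and Holy, Palmer and Schilhan \cite{Hol25} have announced a model of G\"odel--Bernays set theory with choice for sets in which some class linearly orders the universe but no class well-orders it. Neither statement separates linear orderability from $\LM$. There is also a classical analogue with atoms. In Mostowski's ordered permutation model the atoms cannot be injected into the power set of an ordinal, although Halpern \cite{Hal64} proved that the prime ideal theorem holds there. That model succeeds by omitting nearly all sets of atoms. A model of $\ZFC$ must instead contain an enumeration of its indiscernibles, and its linear order must deal with everything constructed from that enumeration.

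Hamkins and Leahy proved that every hereditarily ordinal algebraic set is in $\HOD$ \cite[theorem 1]{HL16}. Their idea is that a finite ordinal definable family of subsets of $\HOD$ has a definable linear order, so that each member is singled out by its position. Suppose, then, that $V=\OD_d$ for a real $d$. If $d$ lies in a finite ordinal definable set, their argument yields $V=\HOD$. If $d$ lies only in a countable one, it need not be ordinal definable, as Kanovei and Lyubetsky showed \cite{KL15}. But each real in the set may still supply a well-order of the universe, and we can try to merge these orders without selecting any one of them. Define a \emph{frame} to be a pair $(D,\mu)$, where $D$ is an ordinal definable set, $\mu$ is an ordinal definable ultrafilter on $D$, and $V=\OD_d$ for every $d\in D$.

\begin{theorem}\label{Theorem.Frame}
If there is a frame, then
\begin{enumerate}
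\item the universe has a definable linear order;
\item a definable class function selects a point from every nonempty closed subset of every space $2^I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Being a frame is a first-order property, so the least frame $(D,\mu)$ in the canonical order of $\OD$ is definable. Each $<_d$ for $d\in D$ well-orders the universe. Put $x\prec y$ if $\set{d\in D\mid x<_d y}\in\mu$. Since $\mu$ is an ultrafilter, $\prec$ is a linear order. Given a nonempty closed $C\of 2^I$, let $c_d$ be its $<_d$-least member, and let $c(i)$ be the value that $c_d(i)$ takes for $\mu$-almost all $d$. On each finite subset of $I$ the function $c$ agrees with some $c_d$, and so $c\in C$.
\end{proof}

Statement (2) is equivalent to the \emph{definable prime ideal theorem}, the assertion that a definable class function selects a prime ideal in every nontrivial Boolean algebra. For the prime ideals of $B$ form a closed subset of $2^B$, and conversely a prime ideal in the algebra of relatively clopen subsets of $C$ determines a point of $C$.

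We want a frame that coexists with indiscernibles, and it costs nothing to prescribe the structure that they carry. Fix a countably infinite structure $\XX$ in a finite relational language that is \emph{homogeneous}, meaning that every isomorphism between finite substructures extends to an automorphism. By the \emph{type} of a finite tuple in such a structure we mean its quantifier-free type. We say that $\XX$ is \emph{Ramsey} if for every type $\theta$, every finite $B\of\XX$ and every two-coloring of the tuples of type $\theta$, there is a copy of $B$ in which all tuples of type $\theta$ have the same color. By compactness, this is equivalent to a statement about finite substructures, and so it is absolute to forcing extensions. The example to keep in mind is the rational order, which is Ramsey by Ramsey's theorem.

Our first forcing adds the set $D$. A \emph{diagram} on a set $u\of\ZZ$ is a record of which atomic formulas, including equations, hold among the values of some function $u\to\XX$. Let $\PP_0$ consist of the diagrams on finite sets, ordered by extension. The union of a generic filter is a diagram $d_0$ on $\ZZ$, which we regard as an element of $2^\omega$ by enumerating the atomic formulas. For a diagram $d$ on $\ZZ$ and $n\in\ZZ$, let $d+n$ be the diagram that says of $m_1,\dots,m_k$ what $d$ says of $m_1+n,\dots,m_k+n$. Put
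$$D=\set{d_0+n\mid n\in\ZZ}.$$
Density arguments show that these translates are distinct, and that the structure described by $d_0$, namely $\ZZ$ modulo the equations of $d_0$, has the extension property and is therefore isomorphic to $\XX$. Transfer this structure along the bijection $m\mapsto d_0+m$. The result is a copy $X$ of $\XX$ whose elements are equivalence classes $[d]\of D$. Any other member of $D$ used in place of $d_0$ gives the same $D$ and the same $X$. For a tuple $t=(m_1,\dots,m_k)$ of integers and $d\in D$, write
$$x_t(d)=([d+m_1],\dots,[d+m_k]).$$
For each fixed $d\in D$, every tuple from $X$ is $x_t(d)$ for some $t$.

Translation gives an automorphism of $\PP_0$ that carries the filter of $d_0$ to the filter of $d_0+1$. A \emph{system} is a forcing iteration $\PP$ beginning with $\PP_0$, together with an automorphism $\sigma$ that acts in this way on the first coordinate. If $G\of\PP$ is generic and adds $d_0$, then for $d=d_0+n$ we put $G^d=\sigma^n G$. This is a generic filter with $V[G^d]=V[G]$, under which the canonical name $\dot d$ for the generic diagram has value $d$. A name is \emph{invariant} if it has the same value under $G$ and $\sigma G$ for every generic $G$, and we then call the value invariant as well. The set $D$, the structure $X$ and the function $d\mapsto G^d$ are invariant, and so is anything defined in $V[G]$ from invariant objects and elements of $V$. Applying the forcing theorem to $G^d$ gives the following principle.
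\begin{itemize}
\item[$(*)$] If a statement with invariant parameters is true of $d\in D$ in $V[G]$, then there is $p\in G^d$ such that it is true of every $d'\in D$ with $p\in G^{d'}$.
\end{itemize}

If $\dot\QQ$ is an invariant name for a partial order, then $\PP*\dot\QQ$ is again a system, with $\sigma(p,\dot q)=(\sigma p,\sigma\dot q)$.\footnote{We allow as $\dot q$ all names having least rank among those forced to equal them, a collection respected by automorphisms. As usual, we speak of generic filters over $V$; the reader may take $V$ to be a countable model of $\ZFC$.} Notice that
$$(G*H)^d=G^d*H,$$
so the new generic filter $H$ is invariant. At a finite-support limit of such steps, $\sigma$ acts coordinatewise. The property that we must preserve along the way is the following. A system is \emph{recurrent} if in every generic extension, whenever $p\in G^d$ and $\vec y$ is a tuple from $X$ with the same type as $x_t(d)$, there is $d'\in D$ such that
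$$p\in G^{d'}\qquad\text{and}\qquad x_t(d')=\vec y.$$

\begin{lemma}\label{Lemma.Base}
The system $\PP_0$ is recurrent, and finite-support limits of recurrent systems are recurrent.
\end{lemma}

\begin{proof}
For $\PP_0$ we may assume that $d=d_0$, since $G^d$ is itself generic, and that $\dom(p)$ contains the entries of $t$. Write $\vec y=x_u(d_0)$, and let $q_0\in G$ be the restriction of $d_0$ to the entries of $u$. Suppose $q\leq q_0$. Choose functions $v$ and $v'$ into $\XX$ whose diagrams are $q$ and $p$, respectively. The tuples $v(u)$ and $v'(t)$ have the same type, so by homogeneity we may arrange that they are equal. Take $n$ with $\dom(p)+n$ disjoint from $\dom(q)$, and extend $v$ by setting $v(m+n)=v'(m)$ for $m\in\dom(p)$. The diagram of the extended function is a condition below $q$ forcing that $d'=\dot d+n$ extends $p$ and that $x_t(d')=x_u(\dot d)$. Conditions of this kind are thus dense below $q_0$, and one of them is in $G$.

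At a finite-support limit, each condition $p$ belongs to an earlier stage, and whether $p\in G^{d'}$ depends only on the generic filter at that stage.
\end{proof}

Next we need a way to make $D$ definable. Hamkins and Leahy made a generic branch through a Souslin tree implicitly definable by ensuring that the extension contains no other branch \cite[theorem 7]{HL16}. We shall similarly exclude every competitor of $d_0$ other than its translates. Our tool is the almost disjoint coding of Jensen and Solovay \cite{JS70}, which Harrington \cite{Har77} used to make arbitrary sets of reals definable. For $Z\of 2^\omega$, let $\AD(Z)$ consist of the pairs $(s,F)$ with $s\of 2^{<\omega}$ and $F\of Z$ both finite. Put $(s',F')\leq(s,F)$ if $s\of s'$, $F\of F'$, and no element of $s'\setminus s$ is an initial segment of a member of $F$. The union $S$ of the first coordinates of a generic filter determines that filter, given $Z$. Say that $S$ \emph{accepts} a real if only finitely many of its initial segments are in $S$. By density, among the reals of the model over which we force, $S$ accepts precisely the members of $Z$.

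\begin{lemma}\label{Lemma.Coding}
If $\PP$ is recurrent and $\dot Z$ is an invariant name for a set of reals, then $\PP*\AD(\dot Z)$ is recurrent.
\end{lemma}

\begin{proof}
Suppose that $(p,\dot q)\in G^d*H$ and that $\vec y$ has the type of $x_t(d)$. Write $q^{d'}$ for the value of $\dot q$ under $G^{d'}$, and let $q^d=(s,F)$. It suffices to show in $V[G]$ that densely many conditions below $q^d$ extend some $q^{d'}$ for which $p\in G^{d'}$ and $x_t(d')=\vec y$.

So let $(s',F')\leq(s,F)$. Some $p'\leq p$ in $G^d$ forces that $\dot q$ has first coordinate $s$ and that no element of $s'\setminus s$ is an initial segment of a member of its second coordinate. By recurrence, there is $d'$ with $p'\in G^{d'}$ and $x_t(d')=\vec y$. Then $q^{d'}=(s,F'')$ for some $F''\of Z$, and $(s',F'\cup F'')$ extends both $(s',F')$ and $q^{d'}$.
\end{proof}

The harder task is to build the ultrafilter. Deciding generically which sets belong to it could easily attach different labels to different points of $X$. We avoid this by first forbidding as many finite configurations as possible. The use of a partition theorem at this point descends from Halpern's proof \cite{Hal64}, and from the connections between Ramsey properties, prime ideals and fixed points found by Blass \cite{Bla86} and by Kechris, Pestov and Todorcevic \cite{KPT05}.

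\begin{lemma}\label{Lemma.Compact}
Suppose that $\XX$ is Ramsey, $\PP$ is recurrent, and $\dot K$ is an invariant name for a nonempty closed subset of $2^D$. Then there is an invariant name $\dot\QQ$ for a countable partial order, with $\PP*\dot\QQ$ recurrent, that adds a function $\eps:D\to2$ agreeing on each finite set with some member of $K$.
\end{lemma}

\begin{proof}
A \emph{pattern} is a pair $\pi=(p,e)$, where $p\in\PP$ and $e$ is a finite partial function from $\ZZ$ to $2$. A function $\eta:D\to2$ \emph{displays} $\pi$ at $d$ if $p\in G^d$ and $\eta(d+m)=e(m)$ for all $m\in\dom(e)$. For a set $\Pi$ of patterns, let $K(\Pi)$ be the closed set of all $\eta\in K$ that display no member of $\Pi$ at any point.

Fix in $V$ a well-order of the patterns. In $V[G]$, go through them in order, putting each into $\Pi$ if this leaves $K(\Pi)$ nonempty. Compactness ensures that $K(\Pi)$ stays nonempty at limits. The final $\Pi$ is therefore maximal with $K(\Pi)\neq\emptyset$, and it is invariant. Let $\QQ$ consist of the restrictions of members of $K(\Pi)$ to finite subsets of $D$, ordered by extension. Let $H\of\QQ$ be generic and put $\eps=\bigcup H$. Then $\eps$ is total and agrees on each finite set with a member of $K(\Pi)$. In particular, it displays no member of $\Pi$.

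We claim that if $\eps$ displays a pattern $\pi=(p,e)$ somewhere, and $t$ is a tuple of integers, then there is a finite $B\of X$ with the following property.
\begin{itemize}
\item[$(\dagger)$] Every copy of $B$ in $X$ contains the entries of $x_t(d')$ for some $d'$ at which $\eps$ displays $\pi$.
\end{itemize}
Indeed, $\pi\notin\Pi$, so by maximality every member of $K(\Pi)$ displays $\pi$ somewhere. By compactness in $V[G]$, there is a finite $w\of\ZZ$ such that every member of $K(\Pi)$ displays $\pi$ at some point of $d_0+w$. By $(*)$, there is $p^*\in G$ such that the same is true of $d_1+w$ whenever $p^*\in G^{d_1}$. Let $u$ list the sums $i+m$ with $i\in w$ and $m$ an entry of $t$, and let $B$ be the set of entries of $x_u(d_0)$. Given a copy of $B$, the recurrence of $\PP$ provides $d_1$ such that $p^*\in G^{d_1}$ and $x_u(d_1)$ lists that copy. Since $\eps$ agrees with a member of $K(\Pi)$ on the finite set $d_1+w+\dom(e)$, it displays $\pi$ at some $d'\in d_1+w$. The entries of $x_t(d')$ occur in $x_u(d_1)$, which proves the claim.

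Now we verify recurrence. Every condition in $G^d*H$ has an extension in that filter of the form $(p,\dot e)$, where $(p,e)$ is a pattern and $\dot e$ names the function $\dot d+m\mapsto e(m)$. Such a condition belongs to $G^{d'}*H$ exactly when $\eps$ displays $(p,e)$ at $d'$. So suppose that $\eps$ displays $\pi=(p,e)$ at $d$, and that $\vec y$ has the same type $\theta$ as $x_t(d)$. Strengthening $p$, we may assume it forces that $x_t(\dot d)$ has type $\theta$. Call a tuple of type $\theta$ \emph{good} if it is $x_t(d')$ for some $d'$ at which $\eps$ displays $\pi$, and \emph{bad} otherwise. We must show that $\vec y$ is good.

Suppose it is bad, and write $\vec y=x_{t'}(d)$. The set of bad tuples is invariant for $\PP*\dot\QQ$. By $(*)$ for that system, there is a pattern $\pi'$, displayed by $\eps$ at $d$, such that $x_{t'}(d')$ is a bad tuple of type $\theta$ whenever $\eps$ displays $\pi'$ at $d'$. Let $B$ satisfy $(\dagger)$ for $\pi$ and $t$, and let $B'$ satisfy $(\dagger)$ for $\pi'$ and $t'$. Then every copy of $B\cup B'$ in $X$ contains both a good tuple and a bad tuple. This is impossible, because $X$ is Ramsey in $V[G*H]$.
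\end{proof}

The last ingredient is the standard coding into the continuum function, due to McAloon \cite{McA71}, in the form given by Reitz \cite{Rei07}. For any ordinal $\lambda$, there is a class forcing extension satisfying $\ZFC$, with the same $V_\lambda$, in which every set of ordinals is coded by the pattern of the $\GCH$ on arbitrarily high blocks of successor cardinals. Set forcing does not disturb the sufficiently high codes. So if $W$ is such an extension, then $W\of\HOD^{W[G]}$ for every set-generic $G$.

\begin{theorem}\label{Theorem.Main}
If $\XX$ is Ramsey, then there is a class forcing extension satisfying $\ZFC$ in which
\begin{enumerate}
\item there is a frame $(D,\mu)$ with $D$ a countable set of reals;
\item there is an ordinal definable copy $X$ of $\XX$ in which any two tuples of the same type are indiscernible.
\end{enumerate}
\end{theorem}

\begin{proof}
By a preliminary forcing, we may assume $\CH$. We construct a finite-support iteration of recurrent systems $\PP_\alpha$ for $\alpha\leq\omega_1$, beginning with $\PP_0$. All iterands will be countable. Thus each $\PP_\alpha$ with $\alpha<\omega_1$ has a countable dense subset, the whole iteration $\PP=\PP_{\omega_1}$ is c.c.c., and each real or subset of $D$ in the final extension appears at a countable stage. By the usual bookkeeping, we may choose as we go a $\PP_\alpha$-name $\dot E_\alpha$ for a subset of $D$, in such a way that every subset of $D$ in the final extension is the value of some $\dot E_\alpha$.

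Write $G_\alpha$ for the generic filter on $\PP_\alpha$. For $d\in D$, let $E_\alpha(d,1)$ be the value of $\dot E_\alpha$ under $G_\alpha^d$, and let $E_\alpha(d,0)$ be its complement in $D$. Stage $\alpha$ will add an invariant function $\eps_\alpha:D\to2$, and we maintain that the invariant family
$$\FF_\alpha=\set{E_\beta(d,\eps_\beta(d))\mid\beta<\alpha,\ d\in D}$$
has the finite intersection property. This requirement and recurrence both persist at limits, the latter by lemma \ref{Lemma.Base}.

At stage $\alpha$, let $K_\alpha$ consist of the $\eta\in2^D$ in $V[G_\alpha]$ for which
$$\FF_\alpha\cup\set{E_\alpha(d,\eta(d))\mid d\in D}$$
has the finite intersection property. This set is closed and invariant, and it is nonempty because $\FF_\alpha$ extends to an ultrafilter. First add $\eps_\alpha$ by applying lemma \ref{Lemma.Compact} to $K_\alpha$. Since $\eps_\alpha$ agrees on each finite set with a member of $K_\alpha$, the family $\FF_{\alpha+1}$ has the finite intersection property. Then force with $\AD(Z_\alpha)$, where
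$$Z_\alpha=\set{\eps_\alpha(d)\cat d\mid d\in D},$$
to add $S_\alpha\of2^{<\omega}$. The two steps together define $\PP_{\alpha+1}$, which is recurrent by lemmas \ref{Lemma.Compact} and \ref{Lemma.Coding}.

Let $G\of\PP$ be generic. The family $\mu=\FF_{\omega_1}$ has the finite intersection property and contains every subset of $D$ in $V[G]$ or its complement, so it is an ultrafilter there. Let $U\of\omega_1$ canonically code the invariant sequence $\langle S_\alpha\mid\alpha<\omega_1\rangle$. In $V[G]$ we have
\begin{equation}\label{Equation.D}
D=\set{z\in2^\omega\mid\text{for every }\alpha<\omega_1,\ S_\alpha\text{ accepts }0\cat z\text{ or }1\cat z}.
\end{equation}
For if $z\in D$, then $S_\alpha$ accepts $\eps_\alpha(z)\cat z$. If $z\notin D$, then $z\in V[G_\alpha]$ for some countable $\alpha$, and $S_\alpha$ accepts neither $0\cat z$ nor $1\cat z$. Furthermore, for $d\in D$ the value $\eps_\alpha(d)$ is the unique $i$ for which $S_\alpha$ accepts $i\cat d$. The generic filters on the two iterands at stage $\alpha$ are determined by $\eps_\alpha$ and $S_\alpha$. It follows that each $G^d$ can be recovered from $d$, $D$ and $U$ by a recursion along the iteration.

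It remains to make $U$ ordinal definable. Let $\BB$ be the complete subalgebra of the Boolean completion of $\PP$ generated by the values of the statements $\xi\in\dot U$. We use the standard facts on intermediate extensions (see \cite[chapters 15 and 16]{Jec03}). The filter induced by $G$ on $\BB$ is determined by $U$ and generates $V[U]$, and $G$ is generic over $V[U]$ for the quotient $\RR$, which consists of the conditions in $\PP$ compatible with every member of that filter. Because $U$ is invariant, each $G^d$ induces the same filter on $\BB$, and hence is generic over $V[U]$ for the same $\RR$.

Let $W$ be a class forcing extension of $V[U]$ in which every set of ordinals is coded as described before the theorem, with $\lambda$ so large that no subsets of $\RR$ or of $\omega\times\RR$ are added. Then every $G^d$ is $\RR$-generic over $W$. Our model is
$$N=W[G].$$
It satisfies $\ZFC$, and since $\sigma\in W$ it equals $W[G^d]$ for every $d\in D$. All nice $\RR$-names in $W$ for reals lie in $V[U]$. Thus $N$ and $V[G]$ have the same reals, and so the same subsets of the countable set $D$. In particular, $\mu$ is still an ultrafilter in $N$, and equation \eqref{Equation.D} still holds there.

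Every element of $W$ is ordinal definable in $N$, including $U$, the iteration, and the sequence of names $\dot E_\alpha$. By the remarks above, the same is then true of $D$, of the sequence of functions $\eps_\alpha$, of the function $d\mapsto G^d$, and consequently of $\mu$ and $X$. For each $d\in D$, every element of $N$ is the value under $G^d$ of a name in $W$, and so belongs to $\OD_d$. Hence $(D,\mu)$ is a frame in $N$.

Finally, suppose that $\vec x=x_t(d_0)$ and $\vec y$ are tuples from $X$ of the same type, and that $N\vDash\varphi(\vec x,\beta)$ for an ordinal $\beta$. Some $p\in G$ forces $\varphi(x_t(\dot d),\check\beta)$ in $\RR$ over $W$. Since $\PP$ is recurrent, there is $d'\in D$ with $p\in G^{d'}$ and $x_t(d')=\vec y$. Therefore $W[G^{d'}]\vDash\varphi(\vec y,\beta)$, and this model is $N$. So $\vec x$ and $\vec y$ are indiscernible.
\end{proof}

\begin{corollary}\label{Corollary.LM}
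If $\ZFC$ is consistent, then so is $\ZFC$ together with the existence of a definable linear order of the universe, the definable prime ideal theorem, and the negation of $\LM$.
\end{corollary}

\begin{proof}
Apply theorem \ref{Theorem.Main} to the rational order. Theorem \ref{Theorem.Frame} supplies the linear order and the prime ideals. Any two points of $X$ have the same type, so they are indiscernible and $\LM$ fails.
\end{proof}

Two features of this model cannot be improved. The set $D$ cannot be finite, by the argument of Hamkins and Leahy with which we began. And the Ramsey hypothesis is necessary, so that we have determined exactly which of our homogeneous structures can appear as indiscernibles alongside the definable prime ideal theorem.

\begin{theorem}\label{Theorem.Converse}
Assume $\ZFC$ and the definable prime ideal theorem. If $\XX$ has an ordinal definable copy $X$ in which any two tuples of the same type are indiscernible, then $\XX$ is Ramsey.
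\end{theorem}

\begin{proof}
Suppose that $\theta$ and $B$ witness a failure of the Ramsey property. Let $I$ be the set of tuples of type $\theta$ in $X$, and let $C\of2^I$ consist of the colorings that take both values within every copy of $B$. Then $C$ is nonempty, closed and ordinal definable, and so it has an ordinal definable member $c$. But the members of $I$ are indiscernible, so $c$ is constant, a contradiction.
\end{proof}

We turn now to a second question of Fuchs, Gitman and Hamkins. Ehrenfeucht \cite{Ehr73} proved that in a model of arithmetic, if $b\neq a$ is definable from $a$, then some formula is true of $a$ and false of $b$. It is shown in \cite[\S2]{FGH18} that the same statement, called \emph{Ehrenfeucht's lemma}, holds in every model of $\ZF+V=\HOD$ and fails after adding a Cohen real, and it is asked there whether a model of set theory in which it holds must satisfy $V=\HOD$. Their proof selects the least member of a connected component of a graph. But one needs only to select from finite sets, and for this a linear order is enough. As in \cite{HL16,FGH18}, say that $b$ is \emph{algebraic} over $a$ if it satisfies a formula, with parameter $a$, that has only finitely many solutions in the model.

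\begin{theorem}\label{Theorem.Ehrenfeucht}
Suppose that $M\vDash\ZF$ has a definable linear order of its universe. If $b\neq a$ is algebraic over $a$ in $M$, then some formula is true of $a$ and false of $b$.
\end{theorem}

\begin{proof}
Let $\prec$ be the order. The position of $b$ among the finitely many solutions defines it from $a$. So $b=f(a)$ for some definable class function $f:M\to M$. We argue inside $M$.

Suppose first that the sequence $a,f(a),f^2(a),\dots$ is eventually periodic. For any $x$ with this property, let $n(x)$ be the least $n$ such that $f^n(x)$ is the $\prec$-least member of the cycle that $x$ eventually enters. If $n(a)=0$, then $n(b)\neq0$, because $b\neq a$. Otherwise $n(b)=n(a)-1$, and the two numbers have different parity. Either way, a formula distinguishes $a$ from $b$.

Suppose instead that the sequence is injective. Call $x$ and $y$ equivalent if $f^m(x)=f^n(y)$ for some $m$ and $n$ of the same parity, and let $e(x)$ be the set of elements of least rank in the equivalence class of $x$. Then $e(a)\neq e(b)$ and $e(f(b))=e(a)$. So the formula $e(x)\prec e(f(x))$ holds of exactly one of $a$ and $b$.
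\end{proof}

\begin{corollary}
If $\ZFC$ is consistent, then there is a complete extension of $\ZFC+\neg\LM$ all of whose models satisfy Ehrenfeucht's lemma. In particular, Ehrenfeucht's lemma does not imply $V=\HOD$ for models of $\ZFC$.
\end{corollary}

\begin{proof}
Take the theory of a model given by corollary \ref{Corollary.LM} and apply theorem \ref{Theorem.Ehrenfeucht}.
\end{proof}

Several natural questions lie beyond our construction. The axiom $\LM$ concerns ordinal parameters only, and in our model each real in $D$ defines a well-order of the universe. Can a model of $\ZFC$ have a definable linear order while $\LM$ fails relative to every set parameter? A definable linear order makes algebraicity over any parameter coincide with definability over it. Does the converse hold in $\ZFC$? Does a definable linear order imply the definable prime ideal theorem? Can the set $D$ of theorem \ref{Theorem.Main} be lightface projective? The first of these would seem to require a version of lemma \ref{Lemma.Compact} for highly closed forcing, where compactness and Ramsey's theorem are no longer available.

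\end{document}
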